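\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Summation by parts and the GUE-corners limit of a six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov showed that, in a ferroelectric six-vertex model with a weighted top boundary, the empty edges near the left boundary converge to the GUE-corners process. We give a short and elementary proof of this theorem. A change of measure shows that the increments of the level sums of the array of empty edges are asymptotically Gaussian, and a summation by parts recovers the law of the whole array from them. No contour integrals, tightness estimates or classification of Gibbs measures are needed. The proof also removes a restriction on the spectral parameter and corrects the printed formula for the scaling constant.
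\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{S1}

Section \ref{S1.1} reviews earlier work and the sources of our argument. Section \ref{S1.2} defines the model and states the theorems.

\subsection{Preface}\label{S1.1}
Where two frozen regions of a planar lattice model meet at the boundary of the domain, one expects to see the eigenvalues of the corners of a GUE matrix. For random tilings such results go back to \cite{JN,OR}. They rest on determinantal formulas, which the six-vertex model in general lacks.

Dimitrov \cite{Dim} obtained this limit for a ferroelectric six-vertex model in a half-strip, with a boundary weight built from the symmetric functions of \cite{Bor,BP}. His proof has four parts. A family of Macdonald-type operators gives multiple contour integrals for the right edge of an interlacing array. These are analyzed by steepest descent. The array is then shown to be tight, with a Gibbs property that survives in the limit. Finally, the GUE-corners process is characterized among Gibbs measures by its right edge. Dimitrov and Rychnovsky \cite{DR} later treated a second turning point of the same model, again with steepest descent and the Gibbs theory of \cite{Dim}. We are not aware of another proof of the theorem of \cite{Dim}.

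A different plan was developed for domain wall boundary conditions. For the uniform measure, Gorin and Panova \cite{GP} perturbed finitely many spectral parameters in the partition function and deduced that the increments of the level sums of the array are asymptotically Gaussian. Gorin \cite{Gor} derived the GUE-corners limit from this, by proving tightness and identifying the subsequential limits through unitarily invariant random matrices. Inhomogeneous partition functions are also the starting point of Gorin and Nicoletti \cite{GN} at the free fermion point, and of Gorin and Liechty \cite{GL} for all values of the anisotropy parameter below $1$.

We follow the two-step plan of \cite{GP,Gor}. In Dimitrov's model the first step is very short, because the suitably normalized partition function does not depend on the parameters of the columns at all. This comes from a case of the skew Cauchy identity of \cite{Bor,BP}, which we reprove by the usual Yang-Baxter argument. Our main contribution is to the second step, where one telescoping sum replaces the tightness argument, the limit of the Gibbs property and the classification.

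The telescoping identity is modeled on the \emph{derivative principle}, which recovers the eigenvalue density of a unitarily invariant matrix by differentiating the density of its diagonal \cite{Hec,CDKW}; see \cite{KZ} for its use in limit theorems. For uniform weights the identity is a familiar consequence of Weyl's character formula. For general weights it is a local relative of Fischer's operator formula for monotone triangles \cite{Fis,AF} and of the symmetrization formula of \cite{Bor}. None of these results is assumed below. Apart from textbook facts on weak convergence, the only result we quote is the density (\ref{GUE}) of the GUE-corners process.

\subsection{Problem statement and main results}\label{S1.2}
Throughout, $\mathbb{N}=\{1,2,\dots\}$ and
$$s>1,\qquad u>s,\qquad 0<v<u^{-1},\qquad q=s^{-2}.$$
For a finite set or tuple of integers $\lambda$ we write $|\lambda|$ for the sum of its elements and $\#\lambda$ for their number.

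We consider collections of up-right lattice paths that share no edge, and call an occupied edge an \emph{arrow}. The \emph{type} $(i_1,j_1;i_2,j_2)$ of a vertex lists the number of arrows on its bottom, left, top and right edges. The following table defines three sets of vertex weights. The first two enter the definition of the model. The third, with $x\in(0,1)$, is that of the stochastic six-vertex model \cite{GS,BCG} and is used in the proofs.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 &(0,0;0,0)&(1,1;1,1)&(0,1;0,1)&(0,1;1,0)&(1,0;1,0)&(1,0;0,1)\\ \hline
(1-su)\,w_u & 1-su & u-s^{-1} & u-s & 1-q & 1-s^{-1}u & (1-s^2)u\\
(1-sv)\,w^c_v & 1-sv & v-s^{-1} & v-s & 1-s^2 & 1-s^{-1}v & (1-q)v\\
p_x & 1&1&x&1-x&qx&1-qx
\end{array}
$$
The weight of a path collection is the product of the weights of its vertices.

Let $N,M\in\mathbb{N}$. Denote by $\mathcal{P}_N$ the set of collections of $N$ paths in $\mathbb{Z}_{\geq0}\times\{1,\dots,N\}$ such that one path enters each row from the left and every path leaves through the top. For $\omega\in\mathcal{P}_N$, let $\lambda^n=\lambda^n(\omega)$ be the set of the $n$ columns in which an arrow leaves row $n$ upwards. Let $\mathsf{G}^c_{\lambda/\mu}$ be the total $w^c_v$-weight of the collections in $\mathbb{Z}_{\geq0}\times\{1,\dots,M\}$ whose paths enter from below in the columns $\mu$ and leave through the top in the columns $\lambda$. The measure $\mathbb{P}^{N,M}_{u,v}$ on $\mathcal{P}_N$ is given by
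\begin{equation}\label{model}
\mathbb{P}^{N,M}_{u,v}(\omega)\ \propto\ w_u(\omega)\,f(\lambda^N(\omega)),\qquad
f(\lambda)=(-1)^N\sum_{\mu\subset\mathbb{N},\ \#\mu=N}(-s)^{|\mu|}\,\mathsf{G}^c_{\lambda/\mu}.
\end{equation}
This is the measure of \cite{Dim}. The definition of $\mathsf{G}^c_{\lambda/\mu}$ there allows shared vertical edges, but creating one requires a vertex $(1,1;2,0)$, whose weight has the factor $1-s^2q=0$. We will see in Section \ref{S2.2} that the weights (\ref{model}) are non-negative and summable, and vanish if $0\in\lambda^N$.

Define positive constants $a$, $b_1$ and $c$ by
\begin{equation}\label{constants}
\begin{gathered}
a=\frac{v(u-s)(u-qs)}{u(1-sv)(1-qsv)},\qquad b_1=\frac{1}{u-s}-\frac{q}{u-qs},\\
c^2=\frac{a}{b_1}\left[\frac{1}{u-s}-\frac{1}{v^{-1}-s}+\frac{q}{u-qs}-\frac{q}{v^{-1}-qs}\right].
\end{gathered}
\end{equation}

\begin{theorem}\label{T1}
Fix $k\in\mathbb{N}$, and let $N=N(M)$ satisfy $(N-aM)/\sqrt{M}\to\infty$ as $M\to\infty$. Then
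$$\lim_{M\to\infty}\mathbb{P}^{N,M}_{u,v}\big(\{1,\dots,k\}\subset\lambda^N\big)=1.$$
\end{theorem}

We say that column $j$ has a \emph{hole} at height $n$ if the edge from $(j,n)$ to $(j+1,n)$ is empty. Let $Y^j_i$ be the height of the $i$-th lowest hole of column $j$, or $+\infty$ if there is no such hole, and put $Y(N,M;k)=(Y^j_i)_{1\leq i\leq j\leq k}$.

Let $X$ be a random $k\times k$ Hermitian matrix with density proportional to $e^{-\operatorname{Tr}X^2/2}$. The \emph{GUE-corners process} of rank $k$ is the array whose $j$-th level $z^j=(z^j_1\leq\dots\leq z^j_j)$ is the spectrum of the top-left $j\times j$ block of $X$. By \cite[Section 4]{Bar}, it is carried by the open cone $\mathcal{G}$ of real arrays with $z^j_i<z^{j-1}_i<z^j_{i+1}$ for all $1\le i<j\le k$, and its density there is
\begin{equation}\label{GUE}
\Delta(z^k)\,\varphi(z^k),\qquad\text{where}\quad \Delta(z)=\prod_{1\le i<j\le k}(z_j-z_i),\quad \varphi(z)=\prod_{i=1}^k\frac{e^{-z_i^2/2}}{\sqrt{2\pi}}.
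\end{equation}
The main result is the following.

\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, and with $\omega$ sampled from $\mathbb{P}^{N,M}_{u,v}$, the array
$$\left(\frac{Y^j_i-aM}{c\sqrt{M}}\right)_{1\leq i\leq j\leq k}$$
converges in distribution, as $M\to\infty$, to the GUE-corners process of rank $k$.
\end{theorem}

These are the two main theorems of \cite{Dim}, where they are proved under the stronger assumptions that $u<(s+s^3)/2$ and that $N\geq\gamma M$ for some $\gamma>a$.

\begin{remark}\label{Rconst}
The printed value of the scaling constant in \cite{Dim} needs a correction. (We refer to the arXiv version of October 2016.) There $c=(2a_2)^{1/2}/b_1$, and the proof uses $a_2$ as the coefficient of $(z-s)^2$ in the Taylor series of
$$G(z)=a\log\frac{u-qz}{u-z}+\log\frac{1-vz}{1-qvz}+\text{const}.$$
With this meaning of $a_2$ the constant agrees with ours, since $G''(s)=b_1^2c^2$. However, the closed formula printed for $a_2$ is not $G''(s)/2$. It amounts to doubling the expression for $c^2$ in (\ref{constants}) and replacing the two numerators $q$ in the bracket by $1$. This gives a strictly larger constant, so by Theorem \ref{T2} the convergence cannot hold with it. Remark \ref{Rexact} gives an exact check for $k=1$.
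\end{remark}

The idea of the proof is as follows. The increments $d_j=\sum_iY^j_i-\sum_iY^{j-1}_i$ correspond to the diagonal entries $X_{jj}$. Changing the parameter of column $j$ tilts the measure exponentially in $d_j$, and comparing total masses shows that the $d_j$ are asymptotically independent Gaussians. Next, the probability of a strictly interlacing array is a function $H_M$ of its top level alone. We apply a difference analogue of the operator $\Delta(\partial)$ to a test function and evaluate the result at $(d_1,\dots,d_k)$. The sum over the lower levels telescopes, which shows that the rescaled $H_M$ tends to $\Delta(-\partial)\varphi=\Delta\varphi$ away from the walls of the Weyl chamber. Since (\ref{GUE}) has total mass one, no mass is left for the walls or for infinity.

\subsection{Outline}
Section \ref{S2} introduces column parameters and describes the law of the first $k$ columns. Section \ref{S3} proves the Gaussian limit of $(d_1,\dots,d_k)$. Section \ref{S4} contains the summation by parts and the resulting criterion for convergence to the GUE-corners process. The theorems are deduced in Section \ref{S5}.

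\section{Measures on up-right paths}\label{S2}

In this section we embed $\mathbb{P}^{N,M}_{u,v}$ in a family of measures with a free parameter in each of the first $k$ columns, and find how the law of the holes depends on these parameters.

\subsection{Row operators}\label{S2.1}
The map $\sigma(z)=(1-z)/(1-qz)$ is a decreasing involution of $(0,1)$. For $x\in(0,1)$ put
\begin{equation}\label{param}
r=\sigma(uv),\qquad y(x)=\sigma\big(uv\,\sigma(x)\big)=\frac{x+r-(1+q)rx}{1-qrx}.
\end{equation}
Since $uv<1$, we have $x<y(x)<1$. Let $x_*=\sigma(s/u)$ and $y_*=y(x_*)=\sigma(sv)$. Fix $k$ and $\mathbf{x}=(x_1,\dots,x_k)\in(0,1)^k$. Set $x_j=x_*$ for $j>k$, and $y_j=y(x_j)$ for all $j$.

Given finite sets $A,B\subset\mathbb{N}$, there is at most one row of vertices on the columns $1,2,\dots$ with an arrow entering from the left, arrows entering from below at $A$, and arrows leaving upwards at $B$. If it exists, let $\theta_j$ be the type of its $j$-th vertex and define
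$$P(A,B)=\prod_{j\geq1}p_{x_j}(\theta_j)\quad\text{if }\#B=\#A+1,\qquad
Q(A,B)=\prod_{j\geq1}\frac{p_{y_j}(\theta_j)}{y_j}\quad\text{if }\#B=\#A.$$
All other entries of $P$ and $Q$ are zero. Far to the right, $\theta_j=(0,0;0,0)$ in the first case and $\theta_j=(0,1;0,1)$ in the second, so almost all factors equal $1$.

For given $(i_1,j_1)$ the weights $p_x$ sum to one, so a row can be sampled from left to right. Beyond $A$, a horizontal arrow almost surely turns up at some point. Hence $P\mathbf{1}=\mathbf{1}$, where $\mathbf 1$ is the constant function. Beyond $A$ no horizontal arrow can be created, so $Q(A,B)>0$ forces $B\subset[1,\max A]$. Also $Q(A,A)>0$ and $Q(\varnothing,\varnothing)=1$. Therefore
$$h=Q^M\mathbf{1}$$
is finite and positive, and $h(\varnothing)=1$.

The next lemma is the case of the skew Cauchy identity of \cite{BP} that we need. It is our only use of integrability.

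\begin{lemma}\label{Lcomm}
For every $\mathbf{x}$ we have $QP=r\,PQ$.
\end{lemma}

\begin{proof}
We first check the Yang-Baxter equation in the standard way, through the Temperley-Lieb relations. Let $R(x)$ be the $4\times4$ matrix with entry $p_x(i_1,j_1;i_2,j_2)$ in row $j_1i_1$ and column $i_2j_2$. Then $R(x)=1+xU$, where $U$ is the Markov generator that turns $10$ into $01$ at rate $1$ and $01$ into $10$ at rate $q$. On binary words of length three, let a subscript $i\in\{1,2\}$ indicate the action on the letters $i,i+1$. On the words $100,010,001$,
$$U_1=(-1,q,0)^{T}(1,-1,0),\qquad U_2=(0,-1,q)^{T}(0,1,-1).$$
On $110,101,011$ the same holds with $U_1$ and $U_2$ exchanged, and on $000$ and $111$ both vanish. Thus $U_i^2=-(1+q)U_i$, $U_1U_2U_1=qU_1$ and $U_2U_1U_2=qU_2$. Expanding the products gives
\begin{equation}\label{YB}
R_2(x)R_1(y)R_2(r)-R_1(r)R_2(y)R_1(x)=\big(x+r-(1+q)rx+qrxy-y\big)(U_2-U_1),
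\end{equation}
which vanishes for $y=y(x)$.

Now let $A,B\subset[1,L]$ with $\#B=\#A+1$. Consider two rows of length $L$, with arrows entering from below at $A$ and leaving through the top at $B$. Give the lower row the weights $p_{x_j}$ and the upper row the weights $p_{y_j}$. Let $S$ be the $4\times4$ matrix of partition functions, indexed by the states (upper edge, lower edge) of the left and right boundaries. Define $S'$ in the same way with the weights of the two rows exchanged. The $j$-th lattice column of $S$ is described by $R_2(x_j)R_1(y_j)$, read as a map from (upper left, lower left, bottom) to (top, upper right, lower right). Applying (\ref{YB}) once in each column gives $SR(r)=R(r)S'$. The $(11,01)$ entry of this identity is
$$r\,S(11,10)+(1-qr)\,S(11,01)=S'(11,01).$$
Divide by $y_1\cdots y_L$. Then $S(11,10)$ and $S'(11,01)$ become
$$\sum_{A'\subset[1,L]}P(A,A')Q(A',B)\qquad\text{and}\qquad\sum_{A'\subset[1,L]}Q(A,A')P(A',B).$$
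In $S(11,01)$ every vertex of the lower row to the right of $A$ has type $(0,1;0,1)$. Hence $S(11,01)=O(x_*^L)=o(y_1\cdots y_L)$, and the lemma follows as $L\to\infty$.
\end{proof}

\subsection{The measure $\mathbb{P}_{\mathbf{x}}$}\label{S2.2}
Lemma \ref{Lcomm} gives $r^MPh=Q^MP\mathbf{1}=h$, so $r^MP(A,B)h(B)/h(A)$ is a Markov kernel. Let $\mathbb{P}_{\mathbf{x}}$ be the law of the corresponding chain $\lambda^0=\varnothing,\lambda^1,\lambda^2,\dots$, which we view as a path collection in $\mathbb{N}^2$. For every $N$,
\begin{equation}\label{chain}
\mathbb{P}_{\mathbf{x}}(\lambda^1,\dots,\lambda^N)=r^{MN}\prod_{n=1}^NP(\lambda^{n-1},\lambda^n)\cdot(Q^M\mathbf{1})(\lambda^N).
\end{equation}
The essential point is that the constant $r^{MN}$ does not depend on $\mathbf{x}$. We write $\mathbb{P}$ and $\mathbb{E}$ when $\mathbf{x}=(x_*,\dots,x_*)$.

\begin{lemma}\label{Lid}
Under $\mathbb{P}^{N,M}_{u,v}$ all vertices of column $0$ have type $(0,1;0,1)$, and the other columns have the law of the first $N$ rows under $\mathbb{P}$.
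\end{lemma}

\begin{proof}
Checking the six columns of the table gives
\begin{align*}
w_u(i_1,j_1;i_2,j_2)&=(-s)^{-j_1}s^{j_2-j_1}\,p_{x_*}(i_1,j_1;i_2,j_2),\\
w^c_v(i_1,j_1;i_2,j_2)&=(-s)^{j_1}s^{j_1-j_2}\,y_*^{-1}\,p_{y_*}(i_2,1-j_1;i_1,1-j_2).
\end{align*}
Take a collection counted by $\mathsf{G}^c_{\lambda/\mu}$ with $\mu\subset\mathbb{N}$. Its column $0$ is empty, so $f(\lambda)=0$ if $0\in\lambda$. Summed over its vertices, $j_1$ and $j_2$ both give $|\lambda|-|\mu|$. Turning it upside down and exchanging empty and occupied horizontal edges is a bijection onto the stacks of $M$ rows counted by $Q^M(\lambda,\mu)$. Hence $\mathsf{G}^c_{\lambda/\mu}=(-s)^{|\lambda|-|\mu|}Q^M(\lambda,\mu)$, and $f(\lambda)=(-1)^N(-s)^{|\lambda|}h(\lambda)$ for $\lambda\subset\mathbb{N}$.

If $\omega\in\mathcal{P}_N$ and $0\notin\lambda^N$, then all $N$ paths cross column $0$ horizontally. Summed over the vertices of $\omega$, $j_1$ gives $|\lambda^N|+N$ and $j_2$ gives $|\lambda^N|$. Therefore
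$$w_u(\omega)f(\lambda^N)=(qx_*)^N\prod_{n=1}^NP(\lambda^{n-1},\lambda^n)\cdot h(\lambda^N),$$
which is a positive constant times (\ref{chain}).
\end{proof}

\subsection{Projections of $\mathbb{P}_{\mathbf{x}}$}\label{S2.3}
Let $\mathsf{GT}^k$ be the set of half-strict Gelfand-Tsetlin patterns $\tau=(\tau^1,\dots,\tau^k)$. This means that each level $\tau^j\in\mathbb{Z}^j$ is strictly increasing and $\tau^j_i\leq\tau^{j-1}_i\leq\tau^j_{i+1}$. With $\tau^0=\varnothing$, put $d_j(\tau)=|\tau^j|-|\tau^{j-1}|$ and $d=(d_1,\dots,d_k)$. For $\alpha,\beta>0$, $\mu\in\mathbb{Z}^{j-1}$ and $\nu\in\mathbb{Z}^j$, put
$$K_{\alpha,\beta}(\mu,\nu)=\alpha^{\#\{i\,:\,\mu_i=\nu_i\}}\,\beta^{\#\{i\,:\,\mu_i=\nu_{i+1}\}}.$$
Let $Y=(Y^j_i)_{1\leq i\leq j\leq k}$ be the array of holes of the path collection in $\mathbb{N}^2$.

\begin{proposition}\label{Plaw}
Under $\mathbb{P}_{\mathbf{x}}$ we have $Y\in\mathsf{GT}^k$ almost surely. There is a function $H_M\geq0$, not depending on $\mathbf{x}$, such that for all $\tau\in\mathsf{GT}^k$
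\begin{equation}\label{law}
\mathbb{P}_{\mathbf{x}}(Y=\tau)=H_M(\tau^k)\prod_{j=1}^k y(x_j)^{-M}\,x_j^{d_j(\tau)-j}\,(1-x_j)^j(1-qx_j)^{j-1}K_{\alpha(x_j),\beta(x_j)}(\tau^{j-1},\tau^j),
\end{equation}
where $\alpha(x)=(1-x)^{-1}(1-qx)^{-1}$ and $\beta(x)=qx^2\alpha(x)$.
\end{proposition}

\begin{proof}
By conservation of arrows, column $j$ has exactly $\#(\lambda^N\cap[1,j])$ holes of height at most $N$. So it has at most $j$ holes in all, and the increasing events
$$E_N=\{Y^k_k\leq N\}=\big\{\{1,\dots,k\}\subset\lambda^N\big\}$$
say that all entries of $Y$ are at most $N$. By expanding $Q^M\mathbf{1}$, we regard (\ref{chain}) as a probability measure on configurations with $N$ rows of kind $P$ and, above them, $M$ rows of kind $Q$.

\smallskip
\noindent\textbf{Step 1.} We show that $\mathbb{P}_{\mathbf{x}}(E_N)\to1$ as $N\to\infty$ with $M$ fixed. Choose $x_j'\in(x_j,1)$ for $j\leq k$, and let $\delta=\max_{j\leq k}x_j/x_j'<1$. The ratio of the probabilities of a configuration under $\mathbf{x}$ and $\mathbf{x}'$ is a product over the vertices of the first $k$ columns. At most $kM+k^2$ of these vertices lie in the top $M$ rows or touch a hole, and their contribution is bounded by a constant $C$ independent of $N$. Each of the others either has type $(1,1;1,1)$ and contributes $1$, or has type $(0,1;0,1)$ and contributes at most $\delta$. Outside $E_N$, none of the first $N$ rows begins with $k$ vertices of type $(1,1;1,1)$, so the second case occurs at least $N-k^2$ times. Thus $\mathbb{P}_{\mathbf{x}}(E_N^c)\leq C\delta^{N-k^2}\mathbb{P}_{\mathbf{x}'}(E_N^c)\to0$, and $Y$ is almost surely finite.

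\smallskip
\noindent\textbf{Step 2.} Suppose that the holes of columns $j-1$ and $j$ are $\mu\in\mathbb{N}^{j-1}$ and $\nu\in\mathbb{N}^j$. The number of arrows on the edge above $(j,n)$ is then $\#\{i:\nu_i\leq n\}-\#\{i:\mu_i\leq n\}$. This lies in $\{0,1\}$ for all $n$ exactly when $\nu_i\leq\mu_i\leq\nu_{i+1}$ for all $i$. So $Y\in\mathsf{GT}^k$, and $\mu,\nu$ determine column $j$.

If all these inequalities are strict, the column has a corner of weight $1-x_j$ at each $\nu_i$ and a corner of weight $1-qx_j$ at each $\mu_i$. It has $\nu_i-\mu_{i-1}-1$ vertices of weight $x_j$ between $\mu_{i-1}$ and $\nu_i$, where $\mu_0=0$. All other vertices have weight $1$. The product is
$$x_j^{|\nu|-|\mu|-j}(1-x_j)^j(1-qx_j)^{j-1}.$$
An equality $\mu_i=\nu_i$ replaces two corners by a vertex $(0,0;0,0)$, which multiplies this expression by $\alpha(x_j)$. An equality $\mu_i=\nu_{i+1}$ replaces two corners and the factor $x_j^{\nu_{i+1}-\mu_i-1}=x_j^{-1}$ by a vertex $(1,0;1,0)$, which multiplies it by $\beta(x_j)$.

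Now let $\tau\in\mathsf{GT}^k$ have positive entries and take $N=\tau^k_k$. The event $\{Y=\tau\}$ depends only on the first $N$ rows and implies $E_N$. On it, all vertices in the first $k$ columns of the top $M$ rows have type $(1,1;1,1)$, and they contribute $\prod_{j\leq k}y_j^{-M}$. The total weight of the columns $j>k$ depends on $\tau$ only through $\tau^k$ and does not involve $\mathbf{x}$. Define $H_M(\tau^k)$ as $r^{MN}$ times this weight, and set $H_M(\tau^k)=0$ if $\tau^k_1\leq0$. This gives (\ref{law}).
\end{proof}

\section{Weak convergence of $(d_1,\dots,d_k)$}\label{S3}

In this section we obtain the Laplace transform of $d(Y)$ from the fact that (\ref{law}) sums to one for every $\mathbf{x}$.

\begin{proposition}\label{Pclt}
Under $\mathbb{P}$, the vector $\big((d_j(Y)-aM)/(c\sqrt{M})\big)_{j=1}^k$ converges in distribution, as $M\to\infty$, to a standard Gaussian vector in $\mathbb{R}^k$.
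\end{proposition}

\begin{proof}
Let $\Lambda(t)=\log\big(y(x_*e^t)/y_*\big)$. To differentiate it, write $x_*e^t=\sigma(z)$, so that $y(x_*e^t)=\sigma(uvz)$, and put
$$\ell(z)=-\frac{z\sigma'(z)}{\sigma(z)}=\frac{z}{1-z}-\frac{qz}{1-qz}.$$
Then $dz/dt=-z/\ell(z)$, and
\begin{align*}
\Lambda'(t)&=\frac{\ell(uvz)}{\ell(z)}=\frac{uv(1-z)(1-qz)}{(1-uvz)(1-quvz)},\\
\Lambda''(t)&=\frac{\Lambda'(t)}{\ell(z)}\left[\frac{z}{1-z}-\frac{uvz}{1-uvz}+\frac{qz}{1-qz}-\frac{quvz}{1-quvz}\right].
\end{align*}
At $t=0$ we have $z=s/u$ and $\ell(z)=sb_1$. Hence $\Lambda(t)=at+c^2t^2/2+O(t^3)$.

Fix $t_1,\dots,t_k\in\mathbb{R}$. Let $\epsilon=(c\sqrt{M})^{-1}$ and $x_j=x_*e^{\epsilon t_j}$, which lies in $(0,1)$ for large $M$. After $y(x_j)^{-M}x_j^{d_j(\tau)}$ is removed from the $j$-th factor of (\ref{law}), what remains is one of finitely many smooth positive functions of $x_j$. So, uniformly in $\tau$,
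$$\mathbb{P}_{\mathbf{x}}(Y=\tau)=(1+O(\epsilon))\,\mathbb{P}(Y=\tau)\prod_{j=1}^ke^{\epsilon t_jd_j(\tau)-M\Lambda(\epsilon t_j)}.$$
The left side sums to $1$ over $\tau\in\mathsf{GT}^k$. Therefore
$$\mathbb{E}\prod_{j=1}^ke^{\epsilon t_j(d_j(Y)-aM)}=(1+O(\epsilon))\prod_{j=1}^ke^{M(\Lambda(\epsilon t_j)-a\epsilon t_j)}\longrightarrow\prod_{j=1}^ke^{t_j^2/2}.$$
The continuity theorem for moment generating functions completes the proof.
\end{proof}

\begin{remark}\label{Rexact}
For $k=1$ the same computation gives the exact formula
$$\mathbb{E}\,e^{tY^1_1}=\frac{(1-x_*)e^t}{1-x_*e^t}\,e^{M\Lambda(t)}\qquad\text{for } x_*e^t<1.$$
In particular $Y^1_1$ has variance $c^2M+x_*/(1-x_*)^2$, with $c$ as in (\ref{constants}).
\end{remark}

\section{Gibbs measures on Gelfand-Tsetlin patterns}\label{S4}

This section shows that a Gaussian limit for $d(Y)$ forces the GUE-corners limit for $Y$. It uses nothing about the model except the product form of (\ref{law}).

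\subsection{A convergence criterion}\label{S4.1}
Fix $\alpha,\beta>0$. For $\tau\in\mathsf{GT}^k$ put $K(\tau)=\prod_{j=2}^kK_{\alpha,\beta}(\tau^{j-1},\tau^j)$. Note that $K(\tau)=1$ if $\tau$ interlaces strictly.

\begin{proposition}\label{Pcrit}
For each $M$, let $Y=Y(M)$ be a random element of $\mathsf{GT}^k$ with
$$\mathbb{P}(Y=\tau)=H_M(\tau^k)K(\tau)$$
for some function $H_M\geq0$. Let $m_M\in\mathbb{R}$ and $0<\epsilon=\epsilon_M\to0$. For a vector or array $z$, let $\hat z$ be obtained by subtracting $m_M$ from every entry and multiplying by $\epsilon$. If $\widehat{d(Y)}$ converges in distribution to a standard Gaussian vector, then $\hat Y$ converges in distribution to the GUE-corners process of rank $k$.
\end{proposition}

The proof rests on one identity, which is proved in Section \ref{S4.2}. Let $e_1,\dots,e_k$ be the standard basis of $\mathbb{Z}^k$. Define commuting operators on functions $F:\mathbb{Z}^k\to\mathbb{R}$ by $(T_{ij}F)(z)=F(z+e_i-e_j)$ and
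$$\mathcal{D}_k=\prod_{1\leq i<j\leq k}(1-T_{ij}),\qquad \mathcal{A}_k=\prod_{1\leq i<j\leq k}\big(\alpha+(1-\alpha)T_{ij}\big).$$
We call $F$ \emph{$L$-separated} if $F(z)\neq0$ implies $z_{i+1}-z_i\geq L$ for all $i<k$.

\begin{lemma}\label{Lsbp}
If $F$ is $2k$-separated and $\nu\in\mathbb{Z}^k$ is strictly increasing, then
\begin{equation}\label{sbp}
\sum_{\tau\in\mathsf{GT}^k,\ \tau^k=\nu}K(\tau)\,(\mathcal{D}_kF)(d(\tau))=(\mathcal{A}_kF)(\nu).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Pcrit}]
Let $\kappa=k(k-1)/2$ and $\mathcal{C}=\{z\in\mathbb{R}^k:z_1<\dots<z_k\}$. Consider the measures
$$\eta_M=\epsilon^{-\kappa}\sum_{\nu\in\mathcal{C}\cap\mathbb{Z}^k}H_M(\nu)\,\delta_{\hat\nu}$$
on $\mathcal{C}$. By a \emph{box} we mean a product of non-empty bounded half-open intervals whose closure lies in $\mathcal{G}$. We write it as $I\times J$, where $I\subset\mathbb{R}^\kappa$ describes the lower levels and $J\subset\mathcal{C}$ the top level.

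\smallskip
\noindent\textbf{Step 1.} Every integer array $\tau$ with $\hat\tau\in I\times J$ is a pattern with $K(\tau)=1$. Counting the choices of its lower levels gives
\begin{equation}\label{box}
\mathbb{P}(\hat Y\in I\times J)=\big(\operatorname{vol}(I)+o(1)\big)\,\eta_M(J).
\end{equation}
The left side is at most $1$, so $\eta_M(J)=O(1)$. Every point of $\mathcal{C}$ is the top level of a point of $\mathcal{G}$, and so is interior to some such $J$. Hence $\eta_M$ has bounded mass on each compact subset of $\mathcal{C}$ as $M\to\infty$.

\smallskip
\noindent\textbf{Step 2.} Let $\psi$ be smooth with compact support in $\mathcal{C}$, and put $F(z)=\psi(\hat z)$. For large $M$ this function is $2k$-separated. Multiply (\ref{sbp}) by $\epsilon^{-\kappa}H_M(\nu)$ and sum over $\nu$ to get
\begin{equation}\label{summed}
\mathbb{E}\big[\epsilon^{-\kappa}(\mathcal{D}_kF)(d(Y))\big]=\epsilon^{-\kappa}\sum_\nu H_M(\nu)\,(\mathcal{A}_kF)(\nu).
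\end{equation}
The operator $\mathcal{A}_k$ is a fixed linear combination of shifts whose coefficients sum to $1$. So $(\mathcal{A}_kF)(\nu)-\psi(\hat\nu)$ is uniformly $O(\epsilon)$, and for large $M$ it vanishes when $\hat\nu$ is outside a fixed compact subset of $\mathcal{C}$. By Step 1, the right side of (\ref{summed}) is $\int\psi\,d\eta_M+O(\epsilon)$.

On the left side, Taylor's formula gives $\epsilon^{-\kappa}(\mathcal{D}_kF)(z)=(\Delta(\partial)\psi)(\hat z)+O(\epsilon)$ uniformly in $z$, where $\Delta(\partial)=\prod_{i<j}(\partial_j-\partial_i)$. The function $\Delta(\partial)\psi$ is bounded and continuous. The hypothesis and integration by parts therefore give
$$\lim_{M\to\infty}\int\psi\,d\eta_M=\int\big(\Delta(\partial)\psi\big)\,\varphi\,dz=\int\psi\,\big(\Delta(-\partial)\varphi\big)\,dz=\int\psi(z)\Delta(z)\varphi(z)\,dz.$$
For the last equality, note that $\varphi^{-1}\Delta(-\partial)\varphi-\Delta$ is an antisymmetric polynomial of degree less than $\kappa$, and hence is zero.

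\smallskip
\noindent\textbf{Step 3.} Approximating the indicator of $J$ from above and below by such functions $\psi$, we obtain $\eta_M(J)\to\int_J\Delta(z)\varphi(z)\,dz$. Let $\rho$ be the law of the GUE-corners process. By (\ref{box}) and (\ref{GUE}), $\mathbb{P}(\hat Y\in I\times J)\to\rho(I\times J)$ for every box. If $V\subset\mathbb{R}^{k(k+1)/2}$ is open, then $V\cap\mathcal{G}$ is a countable disjoint union of dyadic boxes, and Fatou's lemma gives
$$\liminf_{M\to\infty}\mathbb{P}(\hat Y\in V)\geq\rho(V\cap\mathcal{G})=\rho(V).$$
By the portmanteau theorem, the law of $\hat Y$ converges weakly to $\rho$.
\end{proof}

\subsection{Proof of Lemma \ref{Lsbp}}\label{S4.2}
We use induction on $k$. For $k=1$ both sides of (\ref{sbp}) equal $F(\nu)$.

Let $k\geq2$, and let $\mathcal{D}_{k-1}$ and $\mathcal{A}_{k-1}$ act on the first $k-1$ coordinates. Then $\mathcal{D}_k=\mathcal{D}_{k-1}\nabla$, where $\nabla=\prod_{i<k}(1-T_{ik})$. Each shift in $\nabla$ moves each of the first $k-1$ coordinates by $0$ or $1$. So $\nabla F$, with its last coordinate frozen, is $(2k-1)$-separated. Fix $\mu=\tau^{k-1}$, which fixes $d_k=|\nu|-|\mu|$, and apply the induction hypothesis. The left side of (\ref{sbp}) becomes
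\begin{equation}\label{onelevel}
\sum_\mu K_{\alpha,\beta}(\mu,\nu)\,(\nabla\tilde F)(\mu,|\nu|-|\mu|),\qquad\text{where }\tilde F=\mathcal{A}_{k-1}F.
\end{equation}
Here $\mu$ runs over the strictly increasing integer points of $\prod_{i<k}[\nu_i,\nu_{i+1}]$.

Each shift in $\mathcal{A}_{k-1}$ moves each coordinate by at most $k-2$, so $\tilde F$ is $4$-separated. The summand in (\ref{onelevel}) therefore vanishes unless $\mu$ is strictly increasing, and we may let the $\mu_i$ range independently over their intervals. On functions of $\mu$ of the form $\tilde F(\mu,|\nu|-|\mu|)$, the operator $T_{ik}$ acts by $\mu_i\mapsto\mu_i+1$. The weight of $\mu_i$ is $\alpha$ at $\nu_i$, $\beta$ at $\nu_{i+1}$, and $1$ in between. For any function $g$, the sum of $g(\mu_i)-g(\mu_i+1)$ with these weights telescopes to
$$\big[\alpha\,g(\nu_i)+(1-\alpha)\,g(\nu_i+1)\big]-\big[(1-\beta)\,g(\nu_{i+1})+\beta\,g(\nu_{i+1}+1)\big].$$
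Apply this in each variable. Then (\ref{onelevel}) becomes a linear combination of values $\tilde F(\mu,|\nu|-|\mu|)$. In each term, call the index $i$ \emph{low} if $\mu_i$ comes from the first bracket and \emph{high} if it comes from the second.

Suppose that a non-zero term has a high index, and let $m$ be the smallest one. A high index $i$ cannot be followed by a low one, since then $\mu_{i+1}-\mu_i\leq1$. So $m,\dots,k-1$ are all high, and $|\nu|-|\mu|\leq\nu_m<\mu_m$. This is impossible, because $\tilde F$ is supported on increasing sequences. Hence only the terms with all indices low remain, and their sum is
$$\Big(\prod_{i<k}\big(\alpha+(1-\alpha)T_{ik}\big)\tilde F\Big)(\nu)=(\mathcal{A}_kF)(\nu).$$
This completes the induction. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

Take $\mathbf{x}=(x_*,\dots,x_*)$ in (\ref{law}). Since $d_1(\tau)+\dots+d_k(\tau)=|\tau^k|$, everything except $K(\tau)$ can be absorbed into $H_M(\tau^k)$. So the law of $Y$ under $\mathbb{P}$ has the form required in Proposition \ref{Pcrit}, with $\alpha=\alpha(x_*)$ and $\beta=\beta(x_*)$. Proposition \ref{Pclt} supplies the remaining hypothesis, with $m_M=aM$ and $\epsilon=(c\sqrt{M})^{-1}$. Hence $\hat Y$ converges in distribution to the GUE-corners process of rank $k$.

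In particular $(Y^k_k-aM)/\sqrt{M}$ converges in distribution. As $(N-aM)/\sqrt{M}\to\infty$, it follows that $\mathbb{P}(E_N)=\mathbb{P}(Y^k_k\leq N)\to1$. By Lemma \ref{Lid} we may realize $\mathbb{P}^{N,M}_{u,v}$ on the first $N$ rows, and this limit is Theorem \ref{T1}. On $E_N$ we have $Y(N,M;k)=Y$, which proves Theorem \ref{T2}. \qed

\end{document}
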